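\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\def\asc{\mathsf{asc}}
\def\rep{\mathsf{rep}}
\def\zero{\mathsf{zero}}
\def\mx{\mathsf{max}}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\OO{\mathcal{O}}
\def\p{\mathfrak{p}}
\def\Re{\operatorname{Re}}

\begin{document}

\title[Differential transcendence of the Fishburn series]{Differential transcendence of the Fishburn series and related $q$-series}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Ascent sequences and interval orders are counted by the coefficients of $F(1-t)$, where
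$$F(q)=\sum_{m\ge0}(1-q)(1-q^2)\cdots(1-q^m).$$
This series is known not to be D-finite. We give two criteria that exclude all algebraic differential equations by inspecting exponentially small terms near $q=1$. They yield:
\begin{itemize}
\item the algebraic independence of the series $F((1-t)^r)$, $r\ge1$, and all their derivatives. In particular, the Fishburn series is differentially transcendental, and so is its Euler--Stirling refinement for generic weights.
\item the differential transcendence of Ramanujan's mock theta functions.
\item a general theorem on power series whose Dirichlet series has a functional equation. It shows that $\sum q^{n^d}$ is differentially transcendental for every integer $d\ge3$, which answers a question going back to Lipshitz and Rubel. It also covers false theta functions, the odd $q$-zeta values and MacMahon's series for plane partitions.
\end{itemize}
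\end{abstract}

\keywords{ascent sequences, Fishburn numbers, differential transcendence, mock theta functions, Dirichlet series}

\maketitle

\section{Introduction}

A sequence $s=(s_1,\ldots,s_n)$ of nonnegative integers is an \emph{ascent sequence} if $s_1=0$ and $s_i\le\asc(s_1,\ldots,s_{i-1})+1$ for $i\ge 2$, where $\asc$ is the number of ascents. Write $\mathcal A_n$ for the set of these sequences. Bousquet-M\'elou, Claesson, Dukes and Kitaev~\cite{bcdk} matched them with interval orders and proved that
\begin{equation}\label{E:F}
1+\sum_{n\ge1}|\mathcal A_n|t^n=F(1-t),\qquad F(q):=\sum_{m\ge0}\prod_{i=1}^m(1-q^i).
\end{equation}
The numbers $|\mathcal A_n|=1,2,5,15,53,\ldots$ are the \emph{Fishburn numbers}. Fu, Jin, Lin, Yan and Zhou~\cite{fjlyz} computed the Euler--Stirling refinement
$$
G(t;x,y,u,z):=\sum_{n\ge1}t^n\sum_{s\in\mathcal A_n}x^{\rep(s)}y^{\mx(s)}u^{\asc(s)}z^{\zero(s)}.
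$$
Here $\rep(s)$ is $n$ minus the number of distinct entries, while $\mx(s)$ and $\zero(s)$ count the indices $i$ with $s_i=i-1$ and with $s_i=0$, respectively. Their bi-symmetry conjecture was later proved by Jin and Schlosser~\cite{js}, and limit laws were obtained in~\cite{hj,hjs}.

The authors of~\cite{fjlyz} name the non-D-finiteness of~\eqref{E:F} as a reason why equidistributions are hard to read off from such formulas. The present paper starts from the question of whether these series at least satisfy nonlinear differential equations. They do not, and the method that shows this settles the same question for several classical $q$-series.

We first fix the terminology. Functions or formal series are \emph{differentially independent} over a ring $R$ if no nonzero polynomial with coefficients in $R$ vanishes at finitely many of them and their derivatives. A single series with this property is \emph{differentially transcendental}; otherwise it is \emph{differentially algebraic}. When no ring is named, $R$ is the ring of complex polynomials in the variable. Differentially algebraic functions are closed under arithmetic operations, differentiation, integration and composition. They include all modular and quasimodular forms, for instance $\prod_{i\ge1}(1-q^i)$ and $\sum q^{n^2}$.

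There are two usual ways to prove differential transcendence. One needs very fast growth of the coefficients or very large gaps between them~\cite{lr}. The other needs a difference equation in the variable of differentiation, as in H\"older's theorem on the Gamma function and in the results of Klazar~\cite{kla}, Bostan--Di Vizio--Raschel~\cite{bdr} and Adamczewski--Dreyfus--Hardouin~\cite{adh}. Neither applies to~\eqref{E:F}. The Fishburn numbers grow only like $n!$ times an exponential, and the known functional equations for ascent sequences shift an auxiliary variable and leave $t$ fixed.

Our first main result treats the Fishburn series together with the generating functions $F((1-t)^r)$ of Garvan's $r$-Fishburn numbers~\cite{gar}.

\begin{theorem}\label{T:fish}
The series $F((1-t)^r)$, $r=1,2,3,\ldots$, are differentially independent over the ring of convergent power series in $t$. In particular, the generating function of the Fishburn numbers is differentially transcendental.
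\end{theorem}

\begin{corollary}\label{C:weights}
Let $\mathbf w\in\C^4$, and suppose that every polynomial over $\Q$ that vanishes at $\mathbf w$ also vanishes at $(1,1,1,1)$. Then $G(t;\mathbf w)$ is differentially transcendental. This applies whenever the weights different from $1$ are algebraically independent.
\end{corollary}

The proof of Theorem~\ref{T:fish} rests on an identity of Zagier~\cite{zag}, which turns $F$ into a period integral. Integrals of the same kind measure the failure of mock theta functions to be modular. Let $k\in\frac12\Z$. A holomorphic function $H$ on the upper half-plane is a \emph{mock modular form of weight $k$ with nonzero cuspidal shadow} if there is a cusp form $g\ne0$ of weight $2-k$ such that
\begin{equation}\label{E:mock}
H(\tau)+\int_{-\bar\tau}^{i\infty}g(z)(z+\tau)^{-k}\,dz
\end{equation}
transforms like a modular form of weight $k$ under a subgroup of finite index in $\mathrm{SL}_2(\Z)$. By the work of Zwegers~\cite{zwe} (see also~\cite{zag2}), each of Ramanujan's mock theta functions, multiplied by a rational power of $q=e^{2\pi i\tau}$, is of this kind with $k=1/2$. Our second main result is the following.

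\begin{theorem}\label{T:mock}
If $k\notin\{0,-1,-2,\ldots\}$, then every mock modular form of weight $k$ with nonzero cuspidal shadow is differentially transcendental. In particular, so are Ramanujan's mock theta functions.
\end{theorem}

Zagier's identity also says that $F$ is the asymptotic expansion at $q=1$ of a series whose Dirichlet series has a functional equation. Our third main result concerns such series in general.

\begin{definition}\label{D:fe}
Let $(a_n)$ be polynomially bounded. Suppose that $\varphi(s)=\sum_{n\ge1}a_nn^{-s}$ extends meromorphically to $\C$, with finitely many poles and with polynomial growth in vertical strips. We say that $\varphi$ \emph{has a functional equation} if, for $\Re s$ sufficiently negative,
\begin{equation}\label{E:fe}
\varphi(s)=Q^s\prod_{j=1}^{l}\frac{\Gamma(\beta_j'-\alpha_js)}{\Gamma(\beta_j+\alpha_js)}\sum_{n\ge1}b_nn^{s},
\end{equation}
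where $Q,\alpha_j>0$, $\beta_j,\beta'_j\in\C$, and $(b_n)$ is polynomially bounded with infinitely many nonzero terms. We put
$$
d:=2\sum_j\alpha_j\qquad\text{and}\qquad \xi:=\sum_j\Bigl(\beta_j-\frac12\Bigr).
$$
\end{definition}

For example, the Dirichlet series of a modular form has $d=2$ and $\xi=-1/2$.

\begin{theorem}\label{T:dir}
Suppose that $\sum a_nn^{-s}$ has a functional equation. Then $\sum a_nq^n$ is differentially transcendental in each of the following cases:
\begin{itemize}
\item[(a)] $d=2$ and $\xi\notin\frac12+\Z$;
\item[(b)] $d>2$, and the numbers $n^{1/(d-1)}$ with $b_n\ne0$ span an infinite-dimensional vector space over $\Q$.
\end{itemize}
\end{theorem}

In the following three families, Theorem~\ref{T:dir} gives a complete classification. As usual, $\sigma_k(n)=\sum_{m\mid n}m^k$.

\begin{corollary}\label{C:class}
\leavevmode
\begin{itemize}
\item[(i)] Let $\chi\ne0$ be a periodic function on $\Z$ with $\chi(-n)=(-1)^\epsilon\chi(n)$, where $\epsilon\in\{0,1\}$. Let $d\ge2$ be an integer and $j\in\C$. Then $\sum_{n\ge1}\chi(n)n^jq^{n^d}$ is differentially algebraic if and only if $d=2$ and $j\in\epsilon+2\Z$. In particular, $\sum q^{n^3}$ is differentially transcendental.
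\item[(ii)] For $k\in\C$, the series $\sum\sigma_k(n)q^n$ is differentially algebraic if and only if $k$ is an odd integer. The series with $k=0,2,4,\ldots$ are differentially independent. In particular, MacMahon's series $\prod_{n\ge1}(1-q^n)^{-n}$ is differentially transcendental.
\item[(iii)] The series $\sum_{\mathfrak a}q^{N\mathfrak a}$, taken over the nonzero integral ideals of a number field, is differentially algebraic if and only if the field is $\Q$ or imaginary quadratic.
\end{itemize}
\end{corollary}

\begin{remark}
The question about $\sum q^{n^3}$ goes back to the gap theorem of Lipshitz and Rubel~\cite{lr}, which needs much larger gaps. It is listed as open in Pak's survey~\cite{pak}. The series in (ii) with even $k\ge0$ are the odd $q$-zeta values. Zudilin~\cite{zud} asked for their algebraic independence as functions of $q$, and Pupyrev~\cite{pup} obtained partial results.
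\end{remark}

\begin{remark}
Both of our criteria adapt older ideas. Proposition~\ref{P:rank} is Ostrowski's argument for Dirichlet series~\cite{ost}, with functions in place of constant coefficients. Proposition~\ref{P:jump} is an elementary form of \'Ecalle's principle that the alien derivatives of a solution satisfy the linearized equation~\cite{eca}. The singularities of the Borel transform of $F$, which underlie Section~\ref{sec:3}, were determined by Costin and Garoufalidis~\cite{cg}. To our knowledge, Theorems~\ref{T:fish}, \ref{T:mock} and~\ref{T:dir} are new.
\end{remark}

The two criteria are established in Section~\ref{sec:2}. In Section~\ref{sec:3} we apply the second of them to period integrals, and prove Theorem~\ref{T:fish}, Corollary~\ref{C:weights} and Theorem~\ref{T:mock}. Section~\ref{sec:4} contains the proofs of Theorem~\ref{T:dir} and Corollary~\ref{C:class}.

\section{Two criteria for differential transcendence}\label{sec:2}

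From now on $x$ is a large variable on the Riemann surface of the logarithm. For an open interval $I$, a \emph{closed subsector of $I$} is a set $\{x:\arg x\in K,\ |x|\ge R\}$, where $K\subset I$ is a compact interval and $R$ is as large as needed.

\begin{definition}
Let $\OO(I)$ be the ring of functions that are holomorphic and $O(e^{\delta|x|})$, for every $\delta>0$, on each closed subsector of $I$. We call $I$ \emph{wide} if its length exceeds $\pi$.
\end{definition}

By Cauchy's estimates, $\OO(I)$ is closed under differentiation. It contains $\log x$, all powers of $x$, and all convergent power series in $1/x$. We use two classical forms of the Phragm\'en--Lindel\"of principle~\cite[\S\S5.7--5.8]{tit}.

\begin{fact}\label{F:1}
Let $f$ be holomorphic and of exponential type for large $|x|$ in a closed sector of opening less than $\pi$, and let $a,b$ be real. If
$$\log|f(re^{i\theta})|\le(a\cos\theta+b\sin\theta)r+o(r)$$
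holds on the two boundary rays, then it holds uniformly in the sector.
\end{fact}

\begin{fact}\label{F:2}
A function that is holomorphic and $O(e^{-c|x|})$ in a closed half-plane, with $c>0$, is zero.
\end{fact}

\begin{lemma}\label{L:decay}
Let $I$ be wide. If $f\in\OO(I)$ decays exponentially along a ray $\arg x=\theta$ with $\theta\in I$, then $f=0$.
\end{lemma}

\begin{proof}
The interval $I\cap(\theta-\pi,\theta+\pi)$ is wide, so it contains numbers $\alpha<\theta<\beta$ with $\beta-\alpha>\pi$. Apply Fact~\ref{F:1} on $[\alpha,\theta]$ and on $[\theta,\beta]$, with sinusoids that are negative at $\theta$ and zero at the other endpoint. It follows that $f$ decays exponentially and uniformly on every closed subsector of $(\alpha,\beta)$. One of these contains a half-plane, so Fact~\ref{F:2} applies.
\end{proof}

\begin{definition}\label{D:exp}
Let $J\subseteq I$ be open intervals. Let $\Lambda\subset\C$ have finitely many points in each disc, and suppose that there is $c>0$ with $\Re(\lambda e^{i\theta})\ge c|\lambda|$ for all $\lambda\in\Lambda$ and $\theta\in J$. Let $f$ be holomorphic on the closed subsectors of $J$. We say that $f$ has the \emph{expansion}
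$$
f\sim\sum_{\lambda\in\Lambda}f_\lambda e^{-\lambda x}\qquad\text{over $\OO(I)$}
$$
if all $f_\lambda$ lie in $\OO(I)$ and, for every $M$ and all sufficiently large $N$,
$$f-\sum_{|\lambda|\le N}f_\lambda e^{-\lambda x}=O(e^{-M|x|})$$
on the closed subsectors of $J$. The \emph{exponents} of the expansion are the $\lambda$ with $f_\lambda\ne0$.
\end{definition}

The additive monoid generated by $\Lambda$ satisfies the same two conditions, so we may assume that $\Lambda$ is a monoid. The formal sums $\sum f_\lambda e^{-\lambda x}$ then form a differential ring, and expansions can be added, multiplied and differentiated term by term.

The $\Q$-span of $\Lambda$ is countable. Hence we can fix $\theta\in J$ such that
$$v(\lambda):=\Re(\lambda e^{i\theta})$$
is injective on this span. We order $\Lambda$ by the values of $v$. Then $0$ is the least element, and every element has finitely many predecessors.

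\begin{lemma}\label{L:unique}
Let $I$ be wide. If $0\sim\sum f_\lambda e^{-\lambda x}$ over $\OO(I)$, then every $f_\lambda$ is zero.
\end{lemma}

\begin{proof}
Otherwise let $\lambda$ be the least exponent. Multiplying the expansion by $e^{\lambda x}$ shows that $f_\lambda$ decays exponentially along the ray $\arg x=\theta$. This contradicts Lemma~\ref{L:decay}.
\end{proof}

In particular, nonzero functions $f_\lambda e^{-\lambda x}$ with distinct $\lambda$ are linearly independent over $\C$. A nonzero linear differential operator can therefore annihilate only finitely many of them.

Our first criterion concerns the arithmetic of the exponents.

\begin{proposition}\label{P:rank}
Let $I$ be wide, and let $f$ have an expansion over $\OO(I)$. If $f$ is differentially algebraic over $\OO(I)$, then its exponents span a finite-dimensional vector space over $\Q$.
\end{proposition}

\begin{proof}
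Let $\hat f=\sum f_\lambda e^{-\lambda x}$ be the formal sum. By Lemma~\ref{L:unique}, it satisfies every equation over $\OO(I)$ that $f$ satisfies. Choose a nonzero polynomial $P(Y,Y',\ldots)$ over $\OO(I)$ of least total degree with $P(\hat f)=0$. Then the formal sums
$$p_j:=\frac{\partial P}{\partial Y^{(j)}}(\hat f)$$
are not all zero. Let $\mu$ be the least exponent occurring in any of them, and let $c_j$ be the coefficient of $e^{-\mu x}$ in $p_j$. The operator $L:=\sum_jc_j(d/dx)^j$ is nonzero.

All but finitely many exponents $\lambda$ of $f$ satisfy
$$v(\lambda)>v(\mu)\qquad\text{and}\qquad L(f_\lambda e^{-\lambda x})\ne0.$$
For such a $\lambda$, write $\hat f=g+\varepsilon$, where $g$ is the finite sum of the terms with exponents less than $\lambda$. Taylor's formula gives
$$
P(g)=P(\hat f-\varepsilon)=-\sum_jp_j\,\varepsilon^{(j)}+(\text{terms of degree at least two in }\varepsilon,\varepsilon',\ldots).
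$$
The last terms only involve exponents at which $v$ is at least $2v(\lambda)>v(\lambda+\mu)$. So the term of $P(g)$ with exponent $\lambda+\mu$ is $-e^{-\mu x}L(f_\lambda e^{-\lambda x})$, which is nonzero.

On the other hand, every exponent of $P(g)$ is a sum of exponents of $g$. Thus $\lambda$ lies in the $\Q$-span of $\mu$ and the smaller exponents of $f$. By induction, all exponents lie in the span of $\mu$ and the finitely many exceptional ones.
\end{proof}

The exponents attached to the Fishburn series are all integer multiples of $\pi^2/6$, so Proposition~\ref{P:rank} says nothing about it. For this situation we have a second criterion.

\begin{proposition}\label{P:jump}
Let $I_+$ and $I_-$ be wide intervals containing $0$, and put $I=I_+\cup I_-$. For $1\le i\le r$, let $f_i^+\in\OO(I_+)$ and $f_i^-\in\OO(I_-)$. Suppose that near the positive axis there are expansions
$$
f_i^+-f_i^-\sim\sum_{\lambda\ne0}\varepsilon_{i,\lambda},\qquad \varepsilon_{i,\lambda}\in\OO(I)\,e^{-\lambda x}.
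$$
If $(f_i^+)$ or $(f_i^-)$ is differentially dependent over $\OO(I)$, then there are linear differential operators $L_1,\ldots,L_r$ over $\OO(I_-)$, not all zero, such that
\begin{equation}\label{E:lin}
L_1\varepsilon_{1,\lambda}+\cdots+L_r\varepsilon_{r,\lambda}=0\qquad\text{for every }\lambda.
\end{equation}
For $r=1$, this forces all but finitely many $\varepsilon_{1,\lambda}$ to vanish.
\end{proposition}

\begin{proof}
Let $\mathcal R$ be the ring of polynomials over $\OO(I)$ in the variables $Y_i^{(j)}$, and let $\p_\pm\subset\mathcal R$ be the ideal of those that vanish at $f^\pm=(f_i^\pm)$. Let $\varepsilon$ be the vector of formal sums $\sum_\lambda\varepsilon_{i,\lambda}$. For $P\in\mathcal R$ and $m\in\Z$, define $P_\lambda^{[m]}\in\mathcal R$ by
$$
P(Y+m\varepsilon)=\sum_\lambda P_\lambda^{[m]}(Y)\,e^{-\lambda x}.
$$
Note that $P_0^{[m]}=P$.

Let $P\in\p_+$. We have $f^+\sim f^-+\varepsilon$ over $\OO(I_-)$, and so
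$$0=P(f^+)\sim\sum_\lambda P^{[1]}_\lambda(f^-)\,e^{-\lambda x}.$$
By Lemma~\ref{L:unique}, $P^{[1]}_\lambda\in\p_-$ for all $\lambda$. The case $\lambda=0$ gives $\p_+\subseteq\p_-$. The reverse inclusion follows in the same way from $f^-\sim f^+-\varepsilon$ over $\OO(I_+)$.

Write $\p$ for this common ideal. We have shown that it is stable under each map $P\mapsto P_\lambda^{[1]}$. Since
$$
P^{[m+1]}_\lambda=\sum_{\mu+\nu=\lambda}\bigl(P^{[m]}_\mu\bigr)^{[1]}_\nu,
$$
it is stable under $P\mapsto P_\lambda^{[m]}$ for all $m\ge1$. Now $P_\lambda^{[m]}$ is a polynomial in $m$. So for $P\in\p$ all its coefficients lie in $\p$, and the coefficient of $m^1$ gives
$$
\sum_{i,j}\frac{\partial P}{\partial Y_i^{(j)}}(f^-)\;\varepsilon_{i,\lambda}^{(j)}=0 .
$$
By hypothesis $\p\ne0$. If $P$ is a nonzero element of $\p$ of least total degree, then one of its partial derivatives is not in $\p$. This proves~\eqref{E:lin}. The last assertion follows from the remark after Lemma~\ref{L:unique}.
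\end{proof}

\begin{corollary}\label{C:jump}
In Proposition~\ref{P:jump}, suppose that $\varepsilon_{i,\lambda}=b_i(\lambda)\,x^{a_i}e^{-\lambda x}$ with $a_i,b_i(\lambda)\in\C$. If the functions $b_1,\ldots,b_r$ are linearly independent over $\C[\lambda]$, then both families $(f_i^+)$ and $(f_i^-)$ are differentially independent over $\OO(I)$.
\end{corollary}

\begin{proof}
Otherwise~\eqref{E:lin} holds. The expression $e^{\lambda x}L_i(x^{a_i}e^{-\lambda x})$ is a polynomial in $\lambda$ whose coefficients are holomorphic in $x$, and it is nonzero if $L_i\ne0$. Evaluating~\eqref{E:lin} at a suitable point $x$ gives a nontrivial relation among the $b_i$ over $\C[\lambda]$.
\end{proof}

\begin{example}
Let $\psi=\Gamma'/\Gamma$. The functions $f^+=\psi(-ix)+\pi i$ and $f^-=\psi(1+ix)$ belong to $\OO((-\frac\pi2,\pi))$ and $\OO((-\pi,\frac\pi2))$, respectively. The reflection formula gives $f^+-f^-=-2\pi i\sum_{n\ge1}e^{-2\pi nx}$. Thus Proposition~\ref{P:jump} contains H\"older's theorem.
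\end{example}

\section{Period integrals}\label{sec:3}

Throughout this section $I_+=(-\frac\pi2,\pi)$ and $I_-=(-\pi,\frac\pi2)$. Let $k$ be real, and let
$$B(u)=\sum_\lambda b(\lambda)e^{-\lambda u}\qquad(\Re u>0),$$
where $\lambda$ runs over the positive integer multiples of a fixed positive number and $b$ is polynomially bounded. Assume that $B(u)=O(|u|^{-1/2})$ as $u\to0$ in every sector $|\arg u|\le\frac\pi2-\delta$. For $\arg x\in I_\pm$, define
\begin{equation}\label{E:S}
S^\pm(x):=\int_0^{e^{i\vartheta}\infty}B(u)\Bigl(1-\frac ux\Bigr)^{-k}du,
\end{equation}
with the principal branch of the power. Here $|\vartheta|<\frac\pi2$, and we take $\vartheta<\arg x$ for $S^+$ and $\vartheta>\arg x$ for $S^-$. By Cauchy's theorem, the choice of $\vartheta$ does not matter.

\begin{lemma}\label{L:period}
We have $S^\pm\in\OO(I_\pm)$, and for $|\arg x|<\frac\pi2$,
\begin{equation}\label{E:jump}
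S^+(x)-S^-(x)=-\frac{2\pi i}{\Gamma(k)}\,x^k\sum_\lambda b(\lambda)\lambda^{k-1}e^{-\lambda x}.
\end{equation}
If $k>0$, then on each closed subsector of $I_\pm$ there is a constant $C$ such that, for all $N\ge0$,
\begin{equation}\label{E:gev}
\Bigl|S^\pm(x)-\sum_{n<N}c_nx^{-n}\Bigr|\le C^{N+1}N!\,|x|^{-N},
\qquad c_n:=\frac{\Gamma(n+k)}{\Gamma(k)\,n!}\int_0^\infty B(u)u^n\,du.
\end{equation}
\end{lemma}

\begin{proof}
On a closed subsector one value of $\vartheta$ serves for all $x$, and $c\le|1-u/x|\le1+|u|$ on the ray of integration, for some $c>0$. As $B$ decays exponentially on this ray, $S^\pm$ is bounded there.

If $k>0$, the remainder after $N$ terms in the Taylor expansion of $(1-u/x)^{-k}$ is at most
$$\frac{\Gamma(N+k)}{\Gamma(k)N!}\,c^{-k-N}|u/x|^N$$
in absolute value. Integrating against $|B(u)|$ gives~\eqref{E:gev}.

For $x>0$, the two rays in $S^+-S^-$ combine into a counterclockwise loop around $[x,\infty)$. We move this loop away from $0$ and integrate term by term. With $z=\lambda(x-u)$, Hankel's formula for $1/\Gamma$ gives
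$$
\int e^{-\lambda u}\Bigl(1-\frac ux\Bigr)^{-k}du=-x^k\lambda^{k-1}e^{-\lambda x}\int e^zz^{-k}\,dz=-\frac{2\pi i}{\Gamma(k)}\,x^k\lambda^{k-1}e^{-\lambda x}.
$$
This proves~\eqref{E:jump} for $x>0$, and the general case follows by analytic continuation.
\end{proof}

Let $\chi_{12}(m)$ be $1$ for $m\equiv\pm1\pmod{12}$, $-1$ for $m\equiv\pm5\pmod{12}$, and $0$ otherwise. We need the following identity of formal power series in $h$.

\begin{theorem}[Zagier~\cite{zag}]\label{T:zag}
We have
$$
\hat f(h):=e^{-h/24}F(e^{-h})=\sum_{n\ge0}\frac{T_n}{n!}\Bigl(\frac h{24}\Bigr)^n,
\qquad
T_n=\frac{(2n+1)!}{2\sqrt3\,(\pi/6)^{2n+2}}\sum_{m\ge1}\frac{\chi_{12}(m)}{m^{2n+2}}.
$$
\end{theorem}

The $T_n=1,23,1681,\ldots$ are Glaisher's numbers.

\begin{proof}[{\bf Proof of Theorem~\ref{T:fish}}]
In~\eqref{E:S} take
$$
k=\frac32\qquad\text{and}\qquad B(u)=\sqrt3\sum_{m\ge1}\chi_{12}(m)\,e^{-\pi^2m^2u/6}.
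$$
Then $B(u)=O((\Re u)^{-1/2})$, and termwise integration gives
$$
c_n=\frac{2\sqrt3}{\sqrt\pi}\,\Gamma\Bigl(n+\frac32\Bigr)\Bigl(\frac6{\pi^2}\Bigr)^{n+1}\sum_{m\ge1}\frac{\chi_{12}(m)}{m^{2n+2}}.
$$
Since $\Gamma(n+\frac32)=\sqrt\pi\,(2n+1)!/(2^{2n+1}n!)$, Theorem~\ref{T:zag} says that $\hat f(h)=\sum c_nh^n$.

The substitution $1-t=e^{-h}$ preserves convergent series and turns $F((1-t)^r)$ into $e^{rh/24}\hat f(rh)$. So it suffices to prove that the series $\hat f(rh)$ are differentially independent over the convergent series in $h$. Suppose that a nonzero differential polynomial $P$ with such coefficients vanishes at $\hat f(h),\ldots,\hat f(Rh)$.

Put $x=1/h$ and $f_r^\pm(x)=S^\pm(x/r)$. By~\eqref{E:gev}, the series $\hat f(rh)$ is a Gevrey expansion of order one of $f_r^\pm$. Such expansions are compatible with sums, products and derivatives, and a function whose expansion is zero decays exponentially~\cite[Ch.~4]{bal}. Hence $P(f_1^+,\ldots,f_R^+)\in\OO(I_+)$ decays exponentially, and it is zero by Lemma~\ref{L:decay}. As $d/dh=-x^2\,d/dx$, the functions $f_r^+$ are differentially dependent over $\OO(I_+\cup I_-)$.

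By~\eqref{E:jump},
$$f_r^+-f_r^-=x^{3/2}\sum_\lambda b_r(\lambda)e^{-\lambda x},$$
where $b_r(\lambda)\ne0$ exactly when $\lambda=\pi^2m^2/(6r)$ with $m$ prime to $6$. Corollary~\ref{C:jump} now gives polynomials $\ell_1,\ldots,\ell_R$, not all zero, with $\sum_r\ell_r(\lambda)b_r(\lambda)=0$ for all $\lambda$.

Let $r$ be the largest index with $\ell_r\ne0$, and take $\lambda=\pi^2p^2/(6r)$ for a prime $p>3r$. If $b_{r'}(\lambda)\ne0$, then $rm^2=r'p^2$ for some $m$. Thus $p$ divides $m$, and so $r'\ge r$. The relation therefore reduces to $\ell_r(\lambda)=0$. This holds for infinitely many $\lambda$, a contradiction.
\end{proof}

\begin{proof}[{\bf Proof of Corollary~\ref{C:weights}}]
Suppose that $G(t;\mathbf w)$ is differentially algebraic. Then some $N$ distinct monomials in $t,G,\partial_tG,\ldots$ become linearly dependent at $\mathbf w$. Equivalently, all $N\times N$ minors of the matrix of their Taylor coefficients vanish at $\mathbf w$. These minors are polynomials over $\Z$ in the four weights, so they also vanish at $(1,1,1,1)$. Then $G(t;1,1,1,1)=F(1-t)-1$ is differentially algebraic, contrary to Theorem~\ref{T:fish}.
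\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{T:mock}}]
Choose an element $\gamma$ of the group that does not fix $\infty$, and put $\rho=-\gamma^{-1}(\infty)\in\Q$. The modularity of~\eqref{E:mock} gives the usual period relation (see~\cite{zag2,zwe})
\begin{equation}\label{E:cocycle}
c\,(\tau+\rho)^{-k}H(\gamma\tau)-H(\tau)=\int_\rho^{i\infty}g(z)(z+\tau)^{-k}\,dz,
\end{equation}
with a constant $c$. If $H$ is differentially algebraic, then so is this integral.

The Fourier expansion of $g$ at the cusp $\rho$ has the form
$$g(\rho+i/u)=u^{2-k}B(u),\qquad B(u)=\sum_\lambda b(\lambda)e^{-\lambda u},$$
with $\lambda$ and $b$ as at the start of this section. Since $g$ vanishes at $i\infty$, the function $B(u)$ tends to $0$ faster than any power of $u$ as $u\to0$ nontangentially. In particular, infinitely many $b(\lambda)$ are nonzero. Indeed, a finite sum would be entire and would vanish to infinite order at $0$, whereas $g\ne0$.

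Substitute $z=\rho+i/u$ and $\tau=-\rho-i/x$, with $\frac\pi2<\arg x<\pi$. Then $z+\tau=\frac iu(1-\frac ux)$, and the integral in~\eqref{E:cocycle} becomes a nonzero constant times $S^+(x)$. So $S^+$ is differentially algebraic. But $1/\Gamma(k)\ne0$, and hence~\eqref{E:jump} has infinitely many nonzero terms. This contradicts Proposition~\ref{P:jump}.
\end{proof}

\section{Dirichlet series with a functional equation}\label{sec:4}

Let $\varphi$ be as in Definition~\ref{D:fe} with $d\ge2$. Put
$$
\kappa:=d-1\qquad\text{and}\qquad f(x):=\sum_{n\ge1}a_ne^{-n/x}\quad(|\arg x|<\pi/2).
$$
We first derive a transformation formula for $f$ by the classical Mellin transform argument. We then bring it into the form required by Section~\ref{sec:2}.

\subsection{A transformation formula}
Fix a large $\sigma\in\frac12+\Z$. In Mellin's formula $f(x)=\frac1{2\pi i}\int\Gamma(s)\varphi(s)x^s\,ds$, move the line of integration to $\Re s=-\sigma$ and replace $s$ by $-s$. This gives
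\begin{equation}\label{E:mellin}
f(x)=R(x)+\frac1{2\pi i}\int_{\Re s=\sigma}\Gamma(-s)\varphi(-s)x^{-s}\,ds,
\end{equation}
where the sum of residues $R(x)$ is a finite linear combination of functions $x^a(\log x)^j$. By~\eqref{E:fe} and the reflection formula,
$$
\Gamma(-s)\varphi(-s)=\frac{T(s)}{\sin\pi s}\,g(s)\sum_{n\ge1}b_n(An)^{-s}
$$
for any $A>0$, where
\begin{align*}
T(s)&:=\prod_j\sin\pi(\beta_j-\alpha_js)=\sum_\omega c_\omega e^{-i\pi\omega s},\\
g(s)&:=-\frac{\pi^{1-l}(A/Q)^s}{\Gamma(1+s)}\prod_j\Gamma(\beta_j'+\alpha_js)\,\Gamma(1-\beta_j+\alpha_js).
\end{align*}
The sum defining $T$ runs over finitely many $\omega\in[-d/2,d/2]$, and its extreme coefficients are
\begin{equation}\label{E:c}
c_{\pm d/2}=2^{-l}e^{\pm i\pi\xi}.
\end{equation}
The poles of $g$ lie in a horizontal strip, to the left of the line $\Re s=\sigma$. By Stirling's formula we can choose $A$ so that, for some constant $C$,
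\begin{equation}\label{E:stirling}
g(s)=O\bigl(|s|^C\,|\Gamma(\kappa s)|\bigr)\qquad\text{as $s\to\infty$ in each sector $|\arg s|\le\pi-\delta$.}
\end{equation}

Next define
\begin{align*}
E(x)&:=\frac1{2\pi i}\int_{\Re s=\sigma}g(s)x^{-s}\,ds &&\bigl(|\arg x|<\tfrac{\kappa\pi}2\bigr),\\
\Psi(x)&:=\frac1{2\pi i}\int_{\Re s=\sigma}\frac{g(s)}{\sin\pi s}\,x^{-s}\,ds &&\bigl(|\arg x|<\tfrac{\kappa\pi}2+\pi\bigr).
\end{align*}
By~\eqref{E:stirling}, these integrals converge absolutely and are $O(|x|^{-\sigma})$ on closed subsectors of the stated ranges. Since $\sigma$ is large, the same bounds hold for
$$
E_*(x):=\sum_nb_nE(Anx)\qquad\text{and}\qquad\Psi_*(x):=\sum_nb_n\Psi(Anx).
$$
Termwise integration in~\eqref{E:mellin} yields
\begin{equation}\label{E:trans}
f(x)=R(x)+\sum_\omega c_\omega\Psi_*(xe^{i\pi\omega})\qquad\bigl(|\arg x|<\tfrac\pi2\bigr).
\end{equation}
Moreover, the identity $e^{i\pi s}-e^{-i\pi s}=2i\sin\pi s$ gives
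\begin{equation}\label{E:conn}
\Psi_*(xe^{-i\pi})-\Psi_*(xe^{i\pi})=2iE_*(x)\qquad\bigl(|\arg x|<\tfrac{\kappa\pi}2\bigr).
\end{equation}

\begin{lemma}\label{L:E}
The function $D(w):=e^wE(w^\kappa)$ continues analytically to a nonzero element of $\OO((-\pi,\pi))$.
\end{lemma}

\begin{proof}
By Mellin inversion $E\ne0$. We have
$$E(w^\kappa)=\frac1{2\pi i\kappa}\int g(s/\kappa)\,w^{-s}\,ds,\qquad g(s/\kappa)=O(|s|^C|\Gamma(s)|).$$
For large $w>0$, integrate along $\Re s=w$. On this line $|\Gamma(s)|\le\Gamma(w+m)|s|^{-m}$ for any fixed positive integer $m$. Taking $m>C+1$, we get
\begin{equation}\label{E:b1}
|E(w^\kappa)|\le w^{O(1)}\,\Gamma(w)\,w^{-w}=w^{O(1)}e^{-w}\qquad(w>0).
\end{equation}

Now fix $\psi\in(\frac\pi2,\pi)$. Outside a large fixed disc, bend the contour into the two rays $s=\rho e^{\pm i\psi}$, keeping all poles on its left. For $|\arg w|\le\pi$, Stirling's formula gives on these rays
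$$
|\Gamma(s)w^{-s}|\le\rho^{O(1)}\exp\Bigl(\rho\,|\cos\psi|\Bigl(1+\eta-\log\frac\rho{|w|}\Bigr)\Bigr),\qquad\eta:=\pi|\tan\psi|.
$$
The bent integral therefore continues $E(w^\kappa)$ to $|\arg w|\le\pi$. The exponential is largest at $\rho=e^\eta|w|$, so the integral is at most $|w|^{O(1)}\exp(e^\eta|w|)$. Since $\psi$ can be taken arbitrarily close to $\pi$,
\begin{equation}\label{E:b2}
\log|E(w^\kappa)|\le|w|+o(|w|)\qquad(|\arg w|\le\pi).
\end{equation}

Finally let $0<\theta_1<\pi$. The function $-\cos\theta+\cot(\theta_1/2)|\sin\theta|$ equals $-1$ at $\theta=0$ and $1$ at $\theta=\pm\theta_1$. By~\eqref{E:b1} and~\eqref{E:b2}, Fact~\ref{F:1} applies on $[0,\theta_1]$ and on $[-\theta_1,0]$. It gives
$$\log|D(w)|\le\cot(\theta_1/2)\,|w|+o(|w|)\qquad(|\arg w|\le\theta_1).$$
Letting $\theta_1\to\pi$ completes the proof.
\end{proof}

Put $\mu_n=(An)^{1/\kappa}$. Then
\begin{equation}\label{E:Eexp}
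E_*(w^\kappa)=\sum_nb_nD(\mu_nw)\,e^{-\mu_nw}\qquad\bigl(|\arg w|<\tfrac\pi2\bigr).
\end{equation}
By Lemma~\ref{L:E}, on a closed subsector the $n$-th term is $O(|b_n|e^{-c\mu_n|w|})$, with $c>0$ and uniformly in $n$. So near each ray in this range, \eqref{E:Eexp} is an expansion over $\OO((-\pi,\pi))$ in the sense of Definition~\ref{D:exp}.

\subsection{Applying the criteria}
Under the substitution $q=\exp(-w^{-\kappa})$ we have $d/dq=\kappa^{-1}q^{-1}w^{\kappa+1}\,d/dw$. Hence an algebraic differential equation for $\sum a_nq^n$ gives one for $f(w^\kappa)$ over $\OO(I)$, for any interval $I$.

\begin{proof}[{\bf Proof of Theorem~\ref{T:dir}(a)}]
Here $\kappa=1$ and $w=x$. For small $\delta>0$, let
$$I_+=(-\tfrac\pi2,\tfrac\pi2+\delta),\qquad I_-=(-\tfrac\pi2-\delta,\tfrac\pi2),\qquad I=I_+\cup I_-.$$
The function $\Psi_*$ is bounded on closed subsectors of $(-\frac{3\pi}2,\frac{3\pi}2)$. Therefore
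$$
V:=R+\sum_{|\omega|<1}c_\omega\Psi_*(xe^{i\pi\omega})\in\OO(I)
\qquad\text{and}\qquad U^\pm:=\Psi_*(xe^{\mp i\pi})\in\OO(I_\pm).
$$
By~\eqref{E:conn} we have $U^+-U^-=2iE_*$, and~\eqref{E:trans} becomes
\begin{equation}\label{E:deg2}
f=V+(c_1+c_{-1})U^-+2ic_{-1}E_*.
\end{equation}
In view of~\eqref{E:Eexp}, this is an expansion of $f$ over $\OO(I_-)$. Its term with exponent $0$ is $V+(c_1+c_{-1})U^-$.

Suppose that $f$ satisfies a nontrivial equation over $\OO(I)$. Compare the terms with exponent $0$ by means of Lemma~\ref{L:unique}. It follows that $V+(c_1+c_{-1})U^-$ satisfies the same equation. By~\eqref{E:c}, $c_1+c_{-1}=2^{1-l}\cos\pi\xi$, which is nonzero. So $U^-$ is differentially algebraic over $\OO(I)$. But the expansion of $U^+-U^-$ has infinitely many nonzero terms, with coefficients in $\OO(I)$. This contradicts Proposition~\ref{P:jump}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{T:dir}(b)}]
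Choose $\theta_0\in(0,\frac\pi2)$ so that no $\theta_0+\pi\omega$ is an odd multiple of $\pi$, and let $\arg x$ be close to $\theta_0$. If $\theta_0+\pi\omega>\pi$, then $0<\theta_0+\pi(\omega-1)<\kappa\pi/2$, and~\eqref{E:conn} gives
$$
\Psi_*(xe^{i\pi\omega})=\Psi_*(xe^{i\pi(\omega-2)})-2iE_*(xe^{i\pi(\omega-1)}).
$$
If $\theta_0+\pi\omega<-\pi$, we raise $\omega$ by $2$ in the same way. After finitely many such steps, \eqref{E:trans} takes the form
\begin{equation}\label{E:deg3}
f(x)=R(x)+\sum_{\omega}c'_\omega\Psi_*(xe^{i\pi\omega})+\sum_\nu c''_\nu E_*(xe^{i\pi\nu}),
\end{equation}
where both sums are finite and
$$|\theta_0+\pi\omega|<\pi,\qquad|\theta_0+\pi\nu|<\kappa\pi/2.$$
The largest $\nu$ is $\nu_0=d/2-1$. It arises only from the first step applied to $\omega=d/2$, so $c''_{\nu_0}=-2ic_{d/2}\ne0$.

Put $x=w^\kappa$ and consider the closed sector $|\arg w-\theta_0/\kappa|\le\frac\pi2$. On it, the two inequalities above give
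$$
|\arg(w^\kappa e^{i\pi\omega})|<\frac{\kappa\pi}2+\pi\qquad\text{and}\qquad|\arg(we^{i\pi\nu/\kappa})|<\pi .
$$
These bounds persist for $\arg w$ in a slightly larger open interval $I$, which is wide. Hence all the functions $\Psi_*(w^\kappa e^{i\pi\omega})$ and $D(\mu_nwe^{i\pi\nu/\kappa})$ belong to $\OO(I)$.

By~\eqref{E:Eexp}, formula~\eqref{E:deg3} is thus an expansion of $f(w^\kappa)$ over $\OO(I)$ near the ray $\arg w=\theta_0/\kappa$. Apart from $0$, its exponents are among the numbers $\mu_ne^{i\pi\nu/\kappa}$. These are pairwise distinct, because the angles $\pi\nu/\kappa$ lie in an open interval of length $\pi$. In particular,
$$A^{1/\kappa}e^{i\pi\nu_0/\kappa}\,n^{1/\kappa}$$
is an exponent whenever $b_n\ne0$. By hypothesis these numbers span an infinite-dimensional space over $\Q$, and Proposition~\ref{P:rank} finishes the proof.
\end{proof}

It remains to work out the three families. We use Besicovitch's theorem~\cite{bes} that, for an integer $\kappa\ge2$, the $\kappa$-th roots of the primes are linearly independent over $\Q$.

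\begin{proof}[{\bf Proof of Corollary~\ref{C:class}}]
(i) Let $N$ be a period of $\chi$. The series $L(s,\chi)=\sum\chi(n)n^{-s}$ satisfies
$$
L(s,\chi)=\Bigl(\frac\pi N\Bigr)^{s-1/2}\,\frac{\Gamma\bigl(\frac{1-s+\epsilon}2\bigr)}{\Gamma\bigl(\frac{s+\epsilon}2\bigr)}\,L(1-s,\hat\chi),
$$
where $\hat\chi\ne0$ is a multiple of the finite Fourier transform of $\chi$. So $\varphi(s)=L(ds-j,\chi)$ has a functional equation with the given $d$ and with $\xi=(\epsilon-j-1)/2$. Moreover, $b_n\ne0$ exactly when $n=m^d$ and $\hat\chi(m)\ne0$.

Suppose that $d\ge3$. Fix $m_0\ge1$ with $\hat\chi(m_0)\ne0$, and take $m=m_0p$ for primes $p\equiv1\pmod N$. The numbers
$$m^{d/(d-1)}=m_0^{d/(d-1)}\,p\cdot p^{1/(d-1)}$$
are linearly independent over $\Q$, so Theorem~\ref{T:dir}(b) applies. If $d=2$ and $j\notin\epsilon+2\Z$, then Theorem~\ref{T:dir}(a) applies. In the remaining case the series arises from the theta series $\sum\chi(n)n^\epsilon q^{n^2}$ by repeatedly applying $q\,d/dq$ or its inverse, so it is differentially algebraic.

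(ii) Here $\varphi(s)=\zeta(s)\zeta(s-k)$, so $d=2$ and $\xi=-1-k/2$. Theorem~\ref{T:dir}(a) applies unless $k$ is an odd integer. For odd $k$ the series is, up to constants, an Eisenstein series or a repeated integral of one. MacMahon's series $M$ satisfies $qM'/M=\sum\sigma_2(n)q^n$, which gives the assertion about $M$.

Now let $k\ge0$ be even. By the duplication formula we may take $A=4\pi^2$, and then $g(s)$ is a constant multiple of $\Gamma(s+k+1)$. Also $b_n$ is a constant multiple of $\sigma_k(n)n^{-k-1}$. So the functions $U^\pm=U_k^\pm$ in~\eqref{E:deg2} satisfy
$$
U_k^+-U_k^-=C_k\,x^{k+1}\sum_{n\ge1}\sigma_k(n)e^{-4\pi^2nx},\qquad C_k\ne0.
$$
As in the proof of Theorem~\ref{T:dir}(a), a differential relation among finitely many of our series gives one among the $U_k^-$ over $\OO(I)$. By Corollary~\ref{C:jump}, there would then be polynomials $\ell_k$, not all zero, with $\sum_k\ell_k(n)\sigma_k(n)=0$ for all $n$. Letting $n$ run over the products of two distinct primes, we obtain the polynomial identity
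$$\sum_k\ell_k(XY)(1+X^k)(1+Y^k)=0.$$
Let $k$ be largest with $\ell_k\ne0$. The monomials $X^aY^b$ with $a-b=k$ come only from the $k$-th summand, and they do not cancel. This is a contradiction.

(iii) The Dedekind zeta function has a functional equation in which $d$ is the degree of the field, and $b_p\ne0$ for the infinitely many primes $p$ that split completely. So Theorem~\ref{T:dir}(b) applies when $d\ge3$. For a real quadratic field $\xi=-1$, and Theorem~\ref{T:dir}(a) applies. For $\Q$ the series is rational, and for an imaginary quadratic field it is a modular form of weight one up to an additive constant.
\end{proof}

\section*{Final remarks}

Corollary~\ref{C:weights} does not cover every choice of weights. Its proof shows that the exceptional weights lie in a countable union of algebraic sets defined over $\Q$, none of which contains $(1,1,1,1)$. Exceptions do exist; for instance, $G$ is rational when $u=0$. We have not determined them all, and in particular we leave open whether $G(t;x,y,u,z)$ is differentially transcendental for all positive weights.

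\end{document}
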